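# Helical sound-rings and the line shape of vortex radiation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find all sound-rings outside a bundle of vortex lines in a Bose-Einstein condensate and give their radius, frequency and Lyapunov exponent in closed form. For net winding $\ell$, rings exist precisely for azimuthal numbers $m\neq0$ with $|m+\ell|<\sqrt2\,\ell$ and axial wavenumbers below an explicit cutoff. They include co-rotating orbits, and they surround bundles of every radius. We then derive the sound-ring spectral line from the Bogoliubov-de Gennes equations, with error bounds at large $\ell$ and no model of the core. Per unit incident flux, the spectrum on the ring has a universal shape, and its peak does not require damping. This result covers planar clusters as well as ring radii almost up to $\ell^2$ healing lengths, the scale at which the line merges with the continuum edge.

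---

**Introduction.**— Waves near a compact rotating object can be held on unstable circular orbits. Around a black hole these orbits are the light-rings, whose frequency and instability rate govern the ringdown [1]. Dispersive waves on a vortex have similar orbits [2]. Their signatures have been measured in water [3] and in superfluid helium [4,5], where the container also shapes the spectrum [5,6].

Geelmuyden *et al.* [7] brought this idea to a cluster of quantized vortices in a planar Bose-Einstein condensate (BEC). Using rays, they located a *sound-ring* for counter-rotating waves, provided that the cluster lies inside it. This requires a cluster radius below about $2.33\,\ell$ healing lengths. Their simulations showed a spectral peak at the ring frequency, which they attributed to the stronger damping of higher frequencies. The width and shape of the peak were not computed.

Here we remove the restrictions on size, dimension and sense of rotation, and we compute the line. Theorem 1 classifies the orbits in three dimensions. Theorem 2 gives the wave field near any of them, whatever the vortices are doing inside.

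We build on several earlier ideas. Rays of non-dispersive sound on a line vortex were studied in Ref. [8], and WKB scattering by planar quantized vortices in Ref. [9]. Papoutsis, Apfel and Navon [10] treated bound waves on a singly winded line and wrote the fluctuation equations as a spin-$\frac12$ problem, which we also do. Weber functions at the top of a scalar barrier, and the logarithmic delay there, are classical [11–14] and have been applied to acoustic light-rings [15]. Our contributions are the classification of the rings and a controlled reduction of the two-component condensate problem to this normal form, uniformly in the ring radius.

**Modelling.**— We measure lengths in healing lengths, frequencies in $\mu/\hbar$ and densities in $\mu/g$. Away from the trap walls the condensate obeys

$$
i\partial_t\Psi=(1-i\gamma)\left(-\tfrac12\nabla^2-1+|\Psi|^2\right)\Psi+\eta, \tag{1}
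$$

with damping $\gamma\ge0$ and noise $\eta$. We use cylindrical coordinates $(r,\theta,z)$. The planar problem is the case of zero axial wavenumber.

**Vortex bundle.**— Vortex lines of net winding $\ell>0$ run along $z$ within the cylinder $r<R$. Their positions and motion are left unspecified. Outside, we expand about a stationary solution $f(r)e^{i\ell\theta}$ of the noiseless equation. Where its density is not small, $f^2=\rho_0+O(r^{-2})$, with

$$
\rho_0=1-\frac{\ell^2}{2r^2}. \tag{2}
$$

The Supplemental Material (SM) proves this estimate. Every departure from axisymmetry is counted as part of the fluctuation.

**Perturbative expansion.**— Write $\Psi=e^{i\ell\theta}(f+\chi)$, and let $U=(u,v)^T$ be the component of $\sqrt r\,(\chi,\bar\chi)^T$ proportional to $e^{im\theta+ikz-i\omega t}$. The linear density fluctuation is $\delta\rho=f(u+v)/\sqrt r$. With

$$
\Omega=\omega-\frac{m\ell}{r^2},\qquad \kappa^2=\frac{m^2}{r^2}+k^2,
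$$

the Bogoliubov-de Gennes equations read

$$
\partial_r^2U+\left[2\Omega\sigma_3-2\rho_0\sigma_1-2\rho_0-\kappa^2+2i\gamma\omega+\mathcal R\right]U=F. \tag{3}
$$

Here $\sigma_j$ are Pauli matrices, and $\mathcal R=O(r^{-2}+\gamma^2)$ is given exactly in the SM. The source $F$ collects the noise, the nonlinear terms and any effect of a finite time window.

Rays with radial wavenumber $p$ follow the Hamiltonian

$$
\omega_D=\frac{m\ell}{r^2}+\sqrt{\rho_0(p^2+\kappa^2)+\tfrac14(p^2+\kappa^2)^2}. \tag{4}
$$

The lower branch is obtained by reversing the signs of $\omega$, $m$ and $k$. A sound-ring is a fixed point of this flow in the $(r,p)$ plane at which $\rho_0>0$. For $k\ne0$ the ray is a helix.

For $m\ne0$ and $m^2<6\ell^2$, define

$$
S=-\operatorname{sgn}(m)\sqrt{6\ell^2-m^2},\qquad w=-\frac{m}{2\ell+S},\qquad M=\frac{2w}{1+w^2},\qquad k_c=\frac{2w}{\sqrt{1-w^2}}. \tag{5}
$$

**Theorem 1.** *Let $(m,k)\neq(0,0)$. A sound-ring exists if and only if $m\ne0$, $|m+\ell|<\sqrt2\,\ell$ and $|k|<k_c$. In that case $0<w<1$, and the ring is unique and unstable. Its frequency, radius and Lyapunov exponent are*

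$$
\omega_{sr}=w+\frac{k^2}{2M},\qquad
r_{sr}=\frac{r_0}{\sqrt{1-k^2/k_c^2}},\qquad
\lambda=\frac{2w\sqrt{1+w^2}}{\sqrt{m^2+\ell^2k^2/2}}\left(\frac{r_0}{r_{sr}}\right)^3, \tag{6}
$$

*where $r_0^2=\ell^2/2+m^2/k_c^2=S(S+2\ell)/2$.*

*Proof.* Since $\partial_p\omega_D$ is $p$ times a positive quantity, a ring has $p=0$. It is therefore a critical point of

$$
\omega^+(r)=\frac{m\ell}{r^2}+\kappa\sqrt Q,\qquad Q=\rho_0+\frac{\kappa^2}{4}.
$$

The ratio $\tau=2\sqrt Q/\kappa$ exceeds $1$ exactly where $\rho_0>0$. Both $\kappa^2$ and $Q$ are affine in $r^{-2}$, and

$$
\frac{\partial\omega^+}{\partial(r^{-2})}=\frac{G(\tau)}{4\tau},\qquad G(\tau)=m^2\tau^2+4m\ell\tau+m^2-2\ell^2.
$$

So a ring requires a root $\tau>1$ of $G$. For $m=0$ there is no root. For $m\ne0$ we use $G(1)=2[(m+\ell)^2-2\ell^2]$.

If $G(1)\ge0$, then $m>0$ or $m\le-(1+\sqrt2)\ell$. In both cases $G'(1)=2m(m+2\ell)>0$, so no root exceeds $1$. If $G(1)<0$, exactly one root exceeds $1$, namely $\tau=1/w$.

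Because $G(1/w)=0$, the combination $m\ell/r^2+wQ+\kappa^2/4w$ does not depend on $r$. Its value is $w+k^2/2M$. Completing the square gives

$$
\omega^+(r)=\omega_{sr}-\frac{(\kappa-2w\sqrt Q)^2}{4w},\qquad
\kappa^2-4w^2Q=4w^2\left(\frac{r_0^2}{r^2}-1+\frac{k^2}{k_c^2}\right). \tag{7}
$$

Thus $\tau=1/w$ is attained if and only if $|k|<k_c$, and then only at $r_{sr}$. There

$$
\kappa^2=\frac{m^2+\ell^2k^2/2}{r_0^2},\qquad \rho_0=\frac{\kappa^2}{k_c^2}>0,\qquad \partial_r^2\omega^+=-\frac{8w^3r_0^4}{\kappa^2r_{sr}^6}.
$$

The Hamiltonian depends on $p$ and $k$ only through $p^2+k^2$, so Eq. (7) also gives $\partial_p^2\omega_D=1/M$ on the ring. The fixed point is a saddle with $\lambda^2=-\partial_r^2\omega^+/M$, which is Eq. (6). ∎

For $k=0$ and $m<0$ we recover the radius found in Ref. [7]. The family ends at $|m|=(1+\sqrt2)\ell$, slightly before the value $\sqrt6\,\ell$ quoted there. At this endpoint the ring reaches the edge $\rho_0=0$ and its frequency equals the chemical potential.

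There is also a co-rotating family, $0<m<(\sqrt2-1)\ell$. In the plane it has $\ell^2/2<r_0^2<(3-\sqrt6)\ell^2$, so it was hidden inside the clusters of Ref. [7], which had $R\approx\ell$.

Axial motion pushes both families outwards. Along the axis a ring disperses exactly like a free particle of mass $M$, and it lies outside the bundle whenever

$$
k_c^2\left(1-r_0^2/R^2\right)<k^2<k_c^2 .
$$

This band is never empty, so *a bundle of any radius has sound-rings for every allowed $m$*.

At $k_c$ the ring leaves to infinity and the $r^{-2}$ tail of $\omega^+$ changes sign. For $\ell=1$ this is the threshold for infinite towers of bound waves found in Ref. [10]. As a check, $m=-2$ gives $k_c\approx1.02$ in the units of that work, where the fluting wave is reported to unbind at $k\approx1$.

**Results.**— We now pass from rays to solutions of Eq. (3). The small parameter and the scaled detuning are

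$$
\varepsilon=\frac{r_{sr}}{\ell^2},\qquad \nu=\frac{\omega-\omega_{sr}+i\gamma\omega_{sr}/M}{\lambda}. \tag{8}
$$

In the plane, $\varepsilon$ is of order $1/\ell$. We take $\ell\to\infty$ under three assumptions.

1. The ratio $m/\ell$ stays in a compact subset of the range in Theorem 1. Also $|k|<k_c$ and $r_{sr}\le\ell^{2-\alpha}$ for a fixed $\alpha>0$.
2. Equation (3) holds on an annulus $r/r_{sr}\in I_0$, where $I_0$ is a fixed compact interval with $1$ in its interior. On it, $f$ and $\rho_0$ lie between fixed positive constants.
3. The frequency $\omega$ is real, $|\operatorname{Re}\nu|$ is bounded, and $0\le\operatorname{Im}\nu\le\beta$ for a fixed $\beta<1/2$.

Fix $y_-<1<y_+$ in the interior of $I_0$, and put $r_\pm=y_\pm r_{sr}$. Let $A_\pm^{\rm in}$ and $A_\pm^{\rm out}$ be the amplitudes at $r_\pm$ of sound travelling towards and away from the ring. They are defined in Eq. (S8), and for $\gamma=0$ their squared moduli are radial fluxes. In particular, $A_-^{\rm in}$ is the wave arriving from the core.

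For any fixed $N$, set

$$
\varepsilon_\beta=\varepsilon^{1-\beta}\ln(1/\varepsilon),\qquad
\mathcal E=\varepsilon_\beta^{1/2}\,r_{sr}\|F\|_{L^2(dr)}+\ell^{-N}\|U\|_{L^2(dr)},
$$

with norms taken over the annulus.

**Theorem 2.** *For sufficiently large $\ell$, every solution of Eq. (3) on the annulus satisfies*

$$
A_\pm^{\rm out}=t(\nu)\left(A_\mp^{\rm in}-ie^{-\pi\nu}A_\pm^{\rm in}\right)+O\!\left(\varepsilon_\beta|A^{\rm in}|+\mathcal E\right), \tag{9}
$$

$$
\delta\rho(r_{sr})=\mathcal C\left[h(\nu)\left(A_-^{\rm in}+A_+^{\rm in}\right)+O\!\left(\sqrt\varepsilon\,|A^{\rm in}|+\mathcal E\right)\right], \tag{10}
$$

*where $\mathcal C^2=\rho_0(r_{sr})\,w\sqrt{M/\lambda}\,/\,r_{sr}$ and*

$$
t(\nu)=\frac{e^{\pi\nu/2}}{\sqrt{2\pi}}\,\Gamma\!\left(\tfrac12-i\nu\right),\qquad
h(\nu)=\frac{2^{-i\nu/2}e^{\pi\nu/4-i\pi/8}}{2\sqrt\pi}\,\Gamma\!\left(\tfrac14-\tfrac{i\nu}2\right).
$$

*The error constants depend only on the fixed data above. No boundary condition is imposed at the core or at the wall.*

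The proof is in the SM. To read off the consequences, take $\gamma=0$ and $\beta=0$, and suppose that $\mathcal E$ is negligible.

*The radiation edge.* The ring transmits a fraction

$$
T(\nu)=|t|^2=\frac1{1+e^{-2\pi\nu}}
$$

of the flux arriving from the core.

*The line on the ring.* Suppose that the waves arriving from the two sides are uncorrelated, with mean fluxes $J_\pm(\omega)$. To leading order,

$$
\big\langle|\delta\rho(r_{sr})|^2\big\rangle=\mathcal C^2(J_-+J_+)\,L(\nu),\qquad
L(\nu)=\frac{e^{\pi\nu/2}}{4\pi}\left|\Gamma\!\left(\tfrac14+\tfrac{i\nu}2\right)\right|^2. \tag{11}
$$

The shape $L$ is the same for every $m$ and $k$, and for sound arriving from either side. It has a single maximum, at

$$
\omega\approx\omega_{sr}+0.21\,\lambda .
$$

It decays as $e^{\pi\nu}|2\nu|^{-1/2}$ below the peak and as $(2\nu)^{-1/2}$ above it. The intensity on the ring exceeds that at $r_\pm$ by a factor of order $\varepsilon^{-1/2}$.

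*The radially integrated line.* Reference [7] averages the spectrum over a window that contains the ring. Let $A_+^{\rm in}=0$ and $\mathcal E=o\big(|A_-^{\rm in}|/\ln(1/\varepsilon)\big)$. We show in the SM that

$$
\int_{r_-}^{r_+}|\delta\rho|^2\,r\,dr=\frac{\rho_0(r_{sr})\,w}{\lambda}\,|A_-^{\rm in}|^2\left[\ln\frac1\varepsilon-\operatorname{Re}\psi\!\left(\tfrac12+i\nu\right)+C_1+C_2T(\nu)+o(1)\right]. \tag{12}
$$

Here $\psi$ is the digamma function, and $C_{1,2}$ are bounded and independent of $\nu$. Another smooth positive radial weight changes only these constants and the prefactor. The digamma term falls as $-\ln|\nu|$ on both sides, while $C_2T$ is bounded. The response therefore peaks within $O(\lambda)$ of $\omega_{sr}$, even without damping.

The core enters these formulas only through the flux it sends to the ring. If nothing arrives from outside, even this factor can be eliminated: the ratio of the ring spectrum to the escaping flux is $\mathcal C^2L/T$ for every core.

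The spectrum itself has the shape $L$ when the incident flux is flat over a few linewidths. Random partial echoes change this in a simple way. Suppose that $A_+^{\rm in}=0$ and $A_-^{\rm in}=A_0+\sqrt\varrho\,e^{i\varphi}A_-^{\rm out}$, with fixed $\varrho<1$ and a uniformly distributed phase $\varphi$ independent of $A_0$. Averaging over $\varphi$ gives $J_-=\langle|A_0|^2\rangle/[1-\varrho(1-T)]$. The line is multiplied by a bounded step and survives.

Damping enters Theorem 2 through $\operatorname{Im}\nu$. For the parameters of Ref. [7], namely $\ell=29$, $m=-15$ and $\gamma=2.5\cdot10^{-3}$, the formulas give $r_{sr}\approx66.5$, $\omega_{sr}\approx0.118$, $\lambda\approx0.016$ and $\operatorname{Im}\nu\approx0.08$. The ring's own instability is thus the main source of broadening there.

The poles of $t$ lie at

$$
\omega=\omega_{sr}-i\gamma\omega_{sr}/M-i\left(n+\tfrac12\right)\lambda,\qquad n=0,1,\dots
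$$

These are the usual light-ring frequencies [1,2], now in closed form. They describe the barrier and need not be resonances of the whole trapped system [6].

Finally, the scale $\ell^2$ in assumption 1 is intrinsic. By Eqs. (6) and (7), the barrier height $\omega_{sr}-\omega^+(\infty)$ is of order $\lambda/\varepsilon$. When $r_{sr}\sim\ell^2$, the line is as wide as its distance from the continuum edge.

**Conclusion.**— The planar counter-rotating sound-ring belongs to an exactly solvable family of helical orbits. This family contains both senses of rotation and extends beyond any bundle. For ring radii from order $\ell$ up to $\ell^{2-\alpha}$, we have derived the associated spectral line, including its height, width and asymmetry, without coarse-graining the core.

Theorem 2 is asymptotic, and it concerns the response of the exterior flow. We have not computed what a given vortex configuration emits, nor shown that a given bundle keeps $F$ small. For $\gamma=0$ the latter condition is roughly $\|F\|/\|U\|\ll\lambda/\ln(1/\varepsilon)$, which becomes stricter for distant rings. We report no simulations. A direct test would be to compare the spectrum at $r_{sr}$ with the escaping flux, since their ratio has no adjustable parameter.

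---

## Supplemental Material

### The exterior background

Let $y=r/r_{sr}$. Unless stated otherwise, primes denote $d/dy$ and $\|\cdot\|_J$ is the $L^2(dy)$ norm on an interval $J$. A norm without a subscript is taken over $I_0$. The symbols $\lesssim$ and $\asymp$ hide constants that depend only on the fixed data of Theorem 2.

By assumption 1, the quantities $w$, $1-w$, $M$, $k_c$ and $r_0/\ell$ are all $\asymp1$, and so is $\kappa$ on the annulus. Equation (6) and assumption 3 give

$$
\lambda\asymp\frac1{\varepsilon r_{sr}^2},\qquad \frac1{r_{sr}}\lesssim\varepsilon,\qquad \gamma+|\omega-\omega_{sr}|\lesssim\lambda. \tag{S1}
$$

Since $\beta<1/2$, we also have $\varepsilon_\beta\lesssim\sqrt\varepsilon\le\ell^{-\alpha/2}$.

The background satisfies $r_{sr}^{-2}(f''+f'/y)=2f(f^2-\rho_0)$. Hence $d=f-\sqrt{\rho_0}$ obeys

$$
r_{sr}^{-2}(d''+d'/y)-2f(f+\sqrt{\rho_0})\,d=O(r_{sr}^{-2}).
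$$

The coefficient $2f(f+\sqrt{\rho_0})$ has a positive lower bound. Write $I_0=[y_a,y_b]$. For a small fixed $s>0$ and large fixed $C$, the function

$$
C\left[r_{sr}^{-2}+e^{-sr_{sr}(y-y_a)}+e^{-sr_{sr}(y_b-y)}\right]
$$

is a supersolution that dominates $|d|$ at both endpoints. By the maximum principle, $f^2-\rho_0=O(r_{sr}^{-2})$ on any fixed interval in the interior of $I_0$. We work on such intervals from now on.

Linearizing Eq. (1) gives Eq. (3) with

$$
\mathcal R=\frac1{4r^2}-2(f^2-\rho_0)(2+\sigma_1)-\frac{2\omega\gamma^2}{1+\gamma^2}(\sigma_3+i\gamma).
$$

Therefore $r_{sr}^2\mathcal R=O(1)$.

### Separating the sound branch

In this section $\Omega$ is evaluated at $\omega=\omega_{sr}$. By Eq. (7), $\Omega\ge\kappa\sqrt Q>0$. Set

$$
E=\sqrt{\rho_0^2+\Omega^2},\qquad \cos2\vartheta=\frac{\Omega}{E},\qquad \sin2\vartheta=\frac{\rho_0}{E},\qquad 0<\vartheta<\frac\pi4,
$$

and decompose

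$$
U=a\begin{pmatrix}\cos\vartheta\\-\sin\vartheta\end{pmatrix}+b\begin{pmatrix}\sin\vartheta\\\cos\vartheta\end{pmatrix}.
$$

These are eigenvectors of $2\Omega\sigma_3-2\rho_0\sigma_1-2\rho_0-\kappa^2$. Their eigenvalues are $P$ and $-\Lambda$ respectively, where

$$
\Lambda=2E+2\rho_0+\kappa^2\asymp1,\qquad
P=2E-2\rho_0-\kappa^2=\frac4\Lambda\left(\Omega+\kappa\sqrt Q\right)\left(\omega_{sr}-\omega^+\right).
$$

Thus $a$ is the sound branch and $b$ is evanescent. On the ring, $\Omega=\kappa^2/2w$ and $\rho_0=\kappa^2(1-w^2)/4w^2$, which give

$$
\Omega/E=M,\qquad (\cos\vartheta-\sin\vartheta)^2=wM. \tag{S2}
$$

Define

$$
q=\varepsilon^2r_{sr}^2P,\qquad q_1=\varepsilon r_{sr}^2\left[(\omega-\omega_{sr})\frac{\Omega}{E}+i\gamma\omega_{sr}\right].
$$

By Eq. (7), $q$ equals $(y-1)^2$ times a smooth function with a uniform positive lower bound. That function, $q_1$ and $\vartheta$ have uniformly bounded $y$-derivatives of every order. This is why one estimate covers both near and distant rings. By Eq. (S2), $P\simeq M^2\lambda^2(r-r_{sr})^2$ near the ring.

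Insert the decomposition into Eq. (3) and use Eq. (S1). Derivatives of $\vartheta$ give couplings of order one. The detuning and damping, multiplied by $r_{sr}^2$, are $O(1/\varepsilon)$ and hence $O(r_{sr})$. We obtain

$$
a''+\frac{q+2\varepsilon q_1}{\varepsilon^2}\,a=g,\qquad |g|\lesssim|a|+|b'|+r_{sr}|b|+r_{sr}^2|F|, \tag{S3}
$$

$$
b''-r_{sr}^2\Lambda\,b=\tilde g,\qquad |\tilde g|\lesssim r_{sr}\left(\varepsilon|a'|+|a|+|b|\right)+r_{sr}^2|F|. \tag{S4}
$$

### Waves at the sound-ring

The comparison equation is Weber's equation,

$$
W_{xx}+(x^2+2\nu)W=0 .
$$

Two independent entire solutions are

$$
W^{\rm out/in}(x)=2^{1/4}e^{\mp i\pi/8-\pi\nu/4}\,D_{-1/2\pm i\nu}\!\left(\sqrt2\,e^{\mp i\pi/4}x\right).
$$

In a sector about the positive real axis they satisfy [16]

$$
W^{\rm out/in}(x)=x^{-1/2}\exp\left[\pm i\left(\tfrac12x^2+\nu\ln\sqrt2x\right)\right]\left(1+O(x^{-2})\right). \tag{S5}
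$$

This expansion is uniform for bounded complex $\nu$, so it can be differentiated in $x$ and $\nu$.

We use two further standard facts [16]. For $\pi/4<\arg\xi<5\pi/4$,

$$
D_n(\xi)\sim\xi^ne^{-\xi^2/4}-\frac{\sqrt{2\pi}}{\Gamma(-n)}e^{i\pi n}\xi^{-n-1}e^{\xi^2/4},
$$

and $D_n(0)=2^{n/2}\sqrt\pi/\Gamma(\frac{1-n}2)$. With the duplication formula for $\Gamma$, they give

$$
tW^{\rm out}(x)=W^{\rm in}(-x)-ie^{-\pi\nu}\,t\,W^{\rm out}(-x),\qquad tW^{\rm out}(0)=h(\nu). \tag{S6}
$$

To map Eq. (S3) to Weber's equation, let $\zeta_0$ be the increasing function with $(\zeta_0\zeta_0')^2=q$ and $\zeta_0(1)=0$. It is uniformly smooth, with $\zeta_0'\asymp1$ and $\zeta_0'(1)^2=\varepsilon r_{sr}^2M\lambda$. Equations (8) and (S2) then give $q_1(1)=\nu\,\zeta_0'(1)^2$. Consequently

$$
\zeta_1(y)=\frac1{\zeta_0(y)}\int_1^y\frac{q_1-\nu\,\zeta_0'^2}{\zeta_0\zeta_0'}\,d\tilde y
$$

is also uniformly smooth. Put $\zeta=\zeta_0+\varepsilon\zeta_1$ and $x=\zeta/\sqrt\varepsilon$. Expanding in $\varepsilon$ shows that

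$$
\zeta'^2(\zeta^2+2\varepsilon\nu)=q+2\varepsilon q_1+O(\varepsilon^2).
$$

For any Weber solution $W$, the function $\phi=(dx/dr)^{-1/2}W(x)$ therefore satisfies

$$
\phi''+V\phi=0,\qquad V=\frac{q+2\varepsilon q_1}{\varepsilon^2}+O(1). \tag{S7}
$$

The potential $V$ does not depend on the choice of $W$, and its $O(1)$ term includes half the Schwarzian derivative of $\zeta$. We absorb that term into $g$, so that $a''+Va=g$ with the same bound as in Eq. (S3).

The amplitudes in Theorem 2 are defined by requiring

$$
(dx/dr)^{-1/2}\left[A_\pm^{\rm in}W^{\rm in}(\pm x)+A_\pm^{\rm out}W^{\rm out}(\pm x)\right] \tag{S8}
$$

to have the same value and derivative as $a$ at $r_\pm$. By Eq. (S5), the two terms are WKB waves there. For $\gamma=0$, both $x$ and $\nu$ are real, and the sound flux at $r_\pm$ is exactly

$$
\operatorname{Im}(\bar a\,\partial_ra)=\pm\left(|A_\pm^{\rm out}|^2-|A_\pm^{\rm in}|^2\right).
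$$

### Proof of Theorem 2

Let $W_1$ and $W_2$ be the Weber solutions with data $(W,W_x)=(1,0)$ and $(0,1)$ at $x=0$. The corresponding functions $\phi_1,\phi_2$ have Wronskian $r_{sr}$ in the variable $y$.

We have $|x|\lesssim\varepsilon^{-1/2}$ and $|\operatorname{Im}x|\lesssim\varepsilon^{1/2}$, so $e^{\pm ix^2/2}$ is bounded. Equation (S5) and parity give

$$
|\phi_j|+\varepsilon|\phi_j'|\lesssim(\sqrt\varepsilon\,r_{sr})^{1/2}(1+|x|)^{\beta-1/2}.
$$

Integrating,

$$
\|\phi_j\|+\varepsilon\|\phi_j'\|\lesssim n,\qquad n=(\varepsilon_\beta r_{sr})^{1/2}.
$$

For an interval $J$ containing $I=[y_-,y_+]$, define

$$
\mathcal N(J)=\|a\|_J+\varepsilon\|a'\|_J+\|b'\|_J+r_{sr}\|b\|_J .
$$

*The sound branch.* Write $(a,a')=\sum_jc_j(y)\,(\phi_j,\phi_j')$ and set $c^0=c(1)$. Variation of constants gives $c_1'=-\phi_2g/r_{sr}$ and $c_2'=\phi_1g/r_{sr}$. By the Cauchy-Schwarz inequality,

$$
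\sup_J|c-c^0|\lesssim\frac n{r_{sr}}\left(\mathcal N(J)+r_{sr}^2\|F\|\right). \tag{S9}
$$

Since $n^2/r_{sr}=\varepsilon_\beta$, it follows that

$$
\|a\|_J+\varepsilon\|a'\|_J\lesssim n|c^0|+\varepsilon_\beta\left(\mathcal N(J)+r_{sr}^2\|F\|\right). \tag{S10}
$$

*The evanescent branch.* Let $\Theta$ be a fixed smooth cutoff, equal to $1$ on $J$ and supported in a slightly larger interval $\tilde J$. Multiply Eq. (S4) by $\Theta^2\bar b$ and integrate by parts. This gives

$$
\|\Theta b'\|^2+r_{sr}^2\|\sqrt\Lambda\,\Theta b\|^2\le2\|\Theta b'\|\,\|\Theta'b\|+\|\Theta b\|\,\|\tilde g\|_{\tilde J}.
$$

Hence

$$
\|b'\|_J+r_{sr}\|b\|_J\lesssim\|b\|_{\tilde J}+\|a\|_{\tilde J}+\varepsilon\|a'\|_{\tilde J}+r_{sr}\|F\|. \tag{S11}
$$

*Closing the estimates.* By Eq. (S1), $\|b\|_{\tilde J}\lesssim\varepsilon\,\mathcal N(\tilde J)$. Combining this with Eq. (S11), and with Eq. (S10) applied on $\tilde J$, we find

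$$
\mathcal N(J)\lesssim n|c^0|+\varepsilon_\beta r_{sr}^2\|F\|+\varepsilon_\beta\,\mathcal N(\tilde J).
$$

Iterate this inequality over a fixed number $j$ of nested intervals, starting from $I$. On the largest interval, the same cutoff argument applied directly to Eq. (3) gives $\mathcal N\lesssim r_{sr}(\|U\|+\|F\|)$. This term is multiplied by $\varepsilon_\beta^{\,j}\lesssim\ell^{-\alpha j/2}$, while $r_{sr}\le\ell^2$ and $n\gtrsim1$.

Choose $j$ large in terms of $N$ and $\alpha$, and recall that $\|\cdot\|_{L^2(dr)}=r_{sr}^{1/2}\|\cdot\|$. Using Eq. (S9) once more, we arrive at

$$
\mathcal N(I)\lesssim n\left(|c^0|+\mathcal E\right),\qquad \sup_I|c-c^0|\lesssim\varepsilon_\beta|c^0|+\mathcal E. \tag{S12}
$$

*The amplitudes.* The pairs $(A_\pm^{\rm in},A_\pm^{\rm out})$ are obtained from $c(y_\pm)$ by bounded matrices that depend only on $\nu$. By Eq. (S12), they differ by $O(\varepsilon_\beta|c^0|+\mathcal E)$ from the amplitudes of the single Weber solution $c_1^0W_1+c_2^0W_2$.

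For $\operatorname{Im}\nu\ge0$ the function $t$ has no poles. By Eq. (S6), the solutions $tW^{\rm out}(x)$ and $tW^{\rm out}(-x)$ then form a basis, with unit incoming amplitude from the inner and the outer side respectively. Therefore

$$
|c^0|\lesssim|A^{\rm in}|+\varepsilon_\beta|c^0|+\mathcal E,
$$

and the middle term can be absorbed for large $\ell$. Equation (S6) now gives Eq. (9), together with

$$
c_1^0=h(\nu)\left(A_-^{\rm in}+A_+^{\rm in}\right)+O\!\left(\varepsilon_\beta|A^{\rm in}|+\mathcal E\right).
$$

*The field on the ring.* At $y=1$ we have $x=O(\sqrt\varepsilon)$ and $dx/dr=\sqrt{M\lambda}\,(1+O(\varepsilon))$. Thus

$$
(M\lambda)^{1/4}a(r_{sr})=c_1^0+O(\sqrt\varepsilon\,|c^0|).
$$

For the other component,

$$
\sup_I|b|^2\lesssim\|b\|_I\left(\|b'\|_I+\|b\|_I\right)\lesssim\frac{\mathcal N(I)^2}{r_{sr}}\lesssim\varepsilon_\beta\left(|c^0|+\mathcal E\right)^2.
$$

Equation (S1) gives $M\lambda\lesssim\varepsilon$, so $(M\lambda)^{1/4}|b|\lesssim\sqrt\varepsilon\,(|c^0|+\mathcal E)$. Finally,

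$$
\delta\rho=\frac f{\sqrt r}\left[(\cos\vartheta-\sin\vartheta)\,a+(\cos\vartheta+\sin\vartheta)\,b\right],
$$

and Eq. (S2) yields Eq. (10). ∎

### Computing the line shapes

Here $\gamma=0$, so $\nu$ is real. Equation (11) follows from Eq. (10) with $L=|h|^2$, and its wings follow from Stirling's formula.

*The maximum of $L$.* With $s=\nu/2$,

$$
\frac{d\ln L}{d\nu}=\frac\pi2-\operatorname{Im}\psi\!\left(\tfrac14+is\right),\qquad
\operatorname{Im}\psi\!\left(\tfrac14+is\right)=\sum_{j\ge0}\frac s{(j+\frac14)^2+s^2}.
$$

The sum is non-positive for $s\le0$ and strictly increasing on $[0,\frac14]$. For $s\ge\frac14$ we use Binet's formula [16],

$$
\psi(\xi)=\ln\xi-\frac1{2\xi}-\int_0^\infty\frac{2\varsigma\,d\varsigma}{(\varsigma^2+\xi^2)(e^{2\pi\varsigma}-1)}.
$$

At $\xi=\frac14+is$ the last term contributes a positive imaginary part. Setting $\varpi=1/(4s)\le1$, we obtain

$$
\operatorname{Im}\psi\!\left(\tfrac14+is\right)>\frac\pi2-\arctan\varpi+\frac{2\varpi}{1+\varpi^2}>\frac\pi2 .
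$$

Hence $L$ has exactly one critical point, and it is a maximum. The series equals about $1.51$ at $s=0.10$ and $1.61$ at $s=0.11$, which places the maximum at $\nu\approx0.21$.

*The integrated spectrum.* Let $W=tW^{\rm out}$. Differentiating Weber's equation in $\nu$ gives

$$
\partial_x\left(\bar W_x\,\partial_\nu W-\bar W\,\partial_\nu W_x\right)=2|W|^2 .
$$

We evaluate the boundary terms with Eqs. (S5) and (S6). The cross terms between incoming and reflected waves cancel at leading order. The reflection and transmission amplitudes both have phase derivative $-\operatorname{Re}\psi(\frac12+i\nu)$. As $X_\pm\to\infty$, this yields

$$
\int_{-X_-}^{X_+}|W|^2dx=(2-T)\ln\sqrt2X_-+T\ln\sqrt2X_+-\operatorname{Re}\psi\!\left(\tfrac12+i\nu\right)+o(1). \tag{S13}
$$

Under the conditions of Eq. (12), the bounds (S12) allow us to drop $b$ and to replace $a$ by $A_-^{\rm in}(dx/dr)^{-1/2}W$. The relative $L^2$ error is $o(1/\ln(1/\varepsilon))$. Changing variables and using Eq. (S2), we find

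$$
\int_{r_-}^{r_+}|\delta\rho|^2\,r\,dr=\frac{\rho_0(r_{sr})\,w}{\lambda}\,|A_-^{\rm in}|^2\left[\int_{-X_-}^{X_+}H(\sqrt\varepsilon\,x)\,|W|^2dx+o(1)\right].
$$

Here $H$ is the function $\rho_0(\cos\vartheta-\sin\vartheta)^2/\zeta_0'^2$, expressed in terms of $\zeta_0$ and normalized to $H(0)=1$. It does not depend on $\nu$. The limits are $X_\pm=(|\zeta_\pm|+O(\varepsilon))/\sqrt\varepsilon$, with $\zeta_\pm=\zeta_0(y_\pm)$.

Split $H=1+(H-1)$. The first part is given by Eq. (S13), whose two logarithms combine into $\ln(1/\varepsilon)$ plus a bounded term affine in $T$.

In the second part, $(H-1)/\zeta$ is smooth. At large $|x|$, the function $|x||W|^2$ equals $T$ on the right. On the left it equals $2-T$ plus a term oscillating with phase $x^2+2\nu\ln|x|$. Both statements hold up to $O(x^{-2})$. The oscillating term contributes $O(\sqrt\varepsilon)$, by integration by parts. The second part is therefore

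$$
(2-T)\int_{\zeta_-}^0\frac{H-1}{|\zeta|}\,d\zeta+T\int_0^{\zeta_+}\frac{H-1}{\zeta}\,d\zeta+o(1).
$$

This is again bounded and affine in $T$, which proves Eq. (12).
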